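\documentclass[preprint,fleqn,12pt]{elsarticle}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\MC}{\textup{\textsc{mc}}}
\newcommand{\PMC}{\textup{\textsc{pmc}}}
\newcommand{\DPM}{\textup{\textsc{dpm}}}
\newcommand{\CUT}[1]{$#1$-\textup{\textsc{cut}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{The degree threshold for matching cut problems in graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-cut of a graph is a cut in which every vertex has at most $d$ neighbors on the other side; a $1$-cut is a matching cut. \textsc{matching cut} (\MC) is polynomial for maximum degree~$3$. Feghali, Lucke, Paulusma and Ries (Algorithmica 2025) proved it $\NP$-complete for arbitrarily large girth and maximum degree~$60$. We close this gap: for every $r\ge4$ and every $g$, \MC\ is $\NP$-complete in $r$-regular bipartite graphs of girth at least~$g$. The same reduction works for \textsc{disconnected perfect matching} and for \CUT{d}. It gives the exact threshold~$6$ for $d=2$, and the asymptotically exact threshold $2d+O(\sqrt d)$ in general. Under the Exponential Time Hypothesis there is no $2^{o(n)}$-time algorithm in any of these cases. Under randomized reductions, hardness persists for girth $\Omega(\log n)$.

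The reduction rests on an entropy inequality. It shows that almost all $4$-regular graphs have no matching cut and that almost all $6$-regular graphs have no $2$-cut, as predicted by Behrens, Arpino, Kivva and Zdeborov\'a.
\end{abstract}
\end{frontmatter}

\section{Introduction and results}

Let $d\ge1$. A \emph{$d$-cut} of a graph is a partition of its vertices into two non-empty sets such that no vertex has more than $d$ neighbors in the set not containing it. For $d=1$ the edges between the two sets form a matching, which is called a \emph{matching cut}. The problem \CUT{d}~\cite{GS} asks whether a given graph has a $d$-cut, and \CUT{1} is \textsc{matching cut} (\MC)~\cite{Chvatal}. The variant \textsc{disconnected perfect matching} (\DPM)~\cite{BP} asks for a matching cut that is contained in a perfect matching. The variant \textsc{perfect matching cut} (\PMC) asks for one that is itself a perfect matching.

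Le and Le~\cite{LeLe} showed, with a single reduction, that \MC, \DPM\ and \PMC\ stay $\NP$-complete when \emph{long} induced paths and cycles are forbidden. Their proof exploits the fact that a matching cut cannot split a clique on three or more vertices. This paper concerns the opposite restriction, in which \emph{short} cycles are forbidden and degrees are small. No such local rigid structure is then available.

Each of the two conditions has long been understood on its own. Chv\'atal~\cite{Chvatal} proved that \MC\ is polynomial for maximum degree~$3$ and $\NP$-complete for maximum degree~$4$. Gomes and Sau~\cite{GS} proved \CUT{d} $\NP$-complete in $(2d+2)$-regular graphs. Bonsma~\cite{Bonsma} proved \MC\ $\NP$-complete for girth~$5$ and asked about larger girth. His question stayed open for twenty years, and its solution is the best hardness result known so far.

\begin{theorem}[\cite{FLPR}]\label{thm:flpr}
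For every $g$, in bipartite graphs of girth at least $g$, \MC\ is $\NP$-complete for maximum degree~$60$, \DPM\ is $\NP$-complete for maximum degree~$74$, and \CUT{d} is $\NP$-complete for some maximum degree depending only on~$d$.
\end{theorem}

The proof uses $14$-regular Ramanujan graphs, which have no matching cut because their edge expansion exceeds~$1$. For $r$-regular graphs, the underlying eigenvalue bound $(r-2\sqrt{r-1})/2$ exceeds $1$ only if $r\ge7$. To our knowledge it was not even known whether every $4$-regular graph of large girth has a matching cut. For \PMC\ the situation is different: it is $\NP$-complete for maximum degree~$3$ and any girth~\cite{LT}.

In the other direction, the absence of short cycles does force cuts when degrees are small. The following theorem extends a result of Diwan~\cite{Diwan}.

\begin{theorem}[\cite{MY}]\label{thm:my}
Let $G$ be a graph without $4$-cycles, and let $a,b\colon V(G)\to\{2,3,\ldots\}$ satisfy $\deg(v)\ge a(v)+b(v)-1$ for all $v$. Then $V(G)$ splits into non-empty sets $X$ and $Y$ such that each $v\in X$ has at least $a(v)$ neighbors in $X$ and each $v\in Y$ has at least $b(v)$ neighbors in~$Y$.
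\end{theorem}

\paragraph{Our contributions}
We classify \MC\ and \CUT{2} completely in terms of degree and girth. In particular, no lower bound on the girth moves Chv\'atal's threshold.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$ and $g\ge5$.
\begin{itemize}
\item[\em (i)] If $r\le2d+1$, then \CUT{d} is solvable in polynomial time in graphs of maximum degree at most $r$ and girth at least~$g$.
\item[\em (ii)] If $r\ge2d+2$, then \CUT{d} is $\NP$-complete in $r$-regular bipartite graphs of girth at least~$g$. So is \DPM\ for every $r\ge4$.
\end{itemize}
Under the Exponential Time Hypothesis, no problem in {\em (ii)} can be solved in time $2^{o(n)}$ on $n$-vertex graphs.
\end{theorem}

For general $d$ we need a constant. Let $\Phi$ be the standard normal distribution function, and put
\[
\varphi(\eta)=\max_{a\ge0}\Big(\ln2-\frac{a^2}2+\ln\Phi(a-\eta)\Big).
\]
This function is strictly decreasing. Let $\eta^*\approx0.351$ be its zero.

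\begin{theorem}\label{thm:general}
For every $\eta>\eta^*$ there is an $r_0$ with the following property. If $r\ge r_0$, $d\ge1$ and $r-2d\ge\eta\sqrt r$, then for every $g$, \CUT{d} is $\NP$-complete in $r$-regular bipartite graphs of girth at least~$g$.
\end{theorem}

Part (i) of Theorem~\ref{thm:main} holds for every $d$. Hence the least degree at which \CUT{d} is hard for all girths lies between $2d+2$ and $2d+(\sqrt2\,\eta^*+o(1))\sqrt d$.

We also show that, under randomized reductions, all these hardness results hold for girth $\Omega(\log n)$. No regular graph of degree at least~$3$ has girth of larger order. Table~\ref{tab} compares the old and new bounds.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
problem & previous upper bound & threshold\\
\midrule
\MC & $60$ & $4$ $(\star)$\\
\DPM & $74$ & $3$ or $4$ $(\star)$\\
\PMC & $3$ & $3$\\
\CUT{2} & finite & $6$ $(\star)$\\
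\CUT{d} & finite & $2d+O(\sqrt d)$ $(\star)$\\
\bottomrule
\end{tabular}
\caption{The least maximum degree at which each problem is $\NP$-complete for every girth, assuming $\mathsf P\ne\NP$. A star marks a new result.}\label{tab}
\end{table}

Our gadgets come from a robust form of the following theorem.

\begin{theorem}\label{thm:random}
Let $(d,r)$ be $(1,4)$, $(2,6)$, or a pair as in Theorem~\ref{thm:general}. With probability tending to~$1$ as the number of vertices grows, a uniformly random $r$-regular graph has no $d$-cut. The same is true of a uniformly random $r$-regular bipartite graph.
\end{theorem}

For non-bipartite graphs these statements were predicted with the cavity method by Behrens, Arpino, Kivva and Zdeborov\'a~\cite{BAKZ}. They also conjecture that the cuts which exist in random regular graphs exist in all regular graphs of large girth. If so, the constant $\eta^*$ in Theorem~\ref{thm:general} is best possible. The same constant governs friendly bisections of dense random graphs~\cite{MSS} and stable local optima of spin glasses~\cite{DGZ}.

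Two ingredients of our proofs are borrowed. Reducing with gadgets of large girth that have no cut is the plan of~\cite{FLPR}. Counting colorings of random regular graphs through the entropies of stars and edges is a standard method; see~\cite{BS,Bollobas}. What is new is the inequality of Lemma~\ref{lem:entropy}, which covers cuts of every balance, and a way of joining the gadgets that raises no degree.

Section~\ref{sec:pre} fixes terminology and proves Theorem~\ref{thm:main}~(i). Section~\ref{sec:hard} gives the reduction, assuming that suitable gadgets exist. Section~\ref{sec:immune} constructs them and proves Theorem~\ref{thm:random}. Section~\ref{sec:con} lists the cases that remain open.

\section{Preliminaries}\label{sec:pre}

Graphs are simple, except in Section~\ref{sec:immune}, where multigraphs occur and two parallel edges form a cycle of length~$2$. For an edge set $F$, we write $V(F)$ for the set of its ends. The distance between two edges or cycles is the least distance between their vertices.

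A \emph{coloring} is a map from the vertices to $\{0,1\}$. An edge is \emph{crossing} if its ends have different colors. A vertex is \emph{bad} if it meets more than $d$ crossing edges. Thus a $d$-cut is a non-constant coloring without bad vertices. A graph without a $d$-cut is \emph{$d$-immune}. Every $d$-cut of a graph is constant on each of its $d$-immune subgraphs.

Fix $\eta>\eta^*$. The integer $r_0=r_0(\eta)$ will be chosen in Lemma~\ref{lem:entropy}, and it will satisfy $\eta\sqrt{r_0}\ge2$. A pair $(d,k)$ of positive integers is \emph{basic} if it is $(1,4)$ or $(2,6)$, or if $k\ge r_0$ and $k-2d\ge\eta\sqrt k$. A pair $(d,r)$ is \emph{admissible} if $(d,k)$ is basic for some $k\le r$. Every admissible pair satisfies $r\ge2d+2$, and hence $r-d\ge3$.

We write $H$ for entropy, $I$ for mutual information and $D$ for relative entropy, all with natural logarithms. For a number $q\in[0,1]$, $H(q)$ is the entropy of a Bernoulli variable with mean $q$. Pinsker's inequality says that the relative entropy of two Bernoulli distributions with means $q$ and $q'$ is at least $2(q-q')^2$. Gibbs' inequality says that if $\mu$ is a distribution on a finite set $\Omega$, and $W\ge0$ is positive on the support of $\mu$, then
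\begin{equation}\label{eq:gibbs}
H(\mu)+\E_\mu\ln W\le\ln\sum_{\sigma\in\Omega}W(\sigma).
\end{equation}

By the Sparsification Lemma~\cite{IPZ}, the Exponential Time Hypothesis (ETH) implies that \textsc{3sat} with $n$ variables and $m$ clauses has no $2^{o(n+m)}$-time algorithm.

Finally, we derive Theorem~\ref{thm:main}~(i) for every $d$. The case $d=1$ is Chv\'atal's result. Let $d\ge2$, and let $G$ have at least two vertices, maximum degree at most $2d+1$ and girth at least~$5$. A vertex of degree at most $d$ forms one side of a $d$-cut. If there is no such vertex, all degrees are at least~$3$. Theorem~\ref{thm:my} then applies with $a(v)=b(v)=\max\{2,\deg(v)-d\}$ and gives a $d$-cut. So the answer is always yes.

\section{Hardness results: Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:hard}

As in~\cite{LeLe}, a promise problem lets us treat several problems at once. On the instances below, \MC\ and \DPM\ have the same answer.

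\medskip\noindent
\fbox{\begin{minipage}{.96\textwidth}
\textsc{promise-dpm mc}\\[.7ex]
\begin{tabular}{ll}
\emph{Instance:} & A graph $G$ in which each matching cut, if there is one,\\
 & is contained in a perfect matching.\\
\emph{Question:} & Is there a matching cut in $G$?
\end{tabular}
\end{minipage}}

\medskip\noindent
The next theorem implies Theorem~\ref{thm:main}~(ii), its ETH bound, and Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:promise}
Let $(d,r)$ be admissible.
\begin{itemize}
\item[\em (i)] For every $g$, \CUT{d} is $\NP$-complete in $r$-regular bipartite graphs of girth at least $g$. Under the ETH it has no $2^{o(n)}$-time algorithm on these graphs.
\item[\em (ii)] For some $\varepsilon>0$, \CUT{d} has no polynomial-time algorithm on $n$-vertex $r$-regular bipartite graphs of girth at least $\varepsilon\ln n$, unless $\NP\subseteq\BPP$.
\end{itemize}
If $d=1$, both statements hold for \textup{\textsc{promise-dpm mc}}.
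\end{theorem}

\subsection{The gadgets}

Fix an admissible pair $(d,r)$. A \emph{$g$-cloud} is an $r$-regular bipartite graph $Q$ of girth at least $g$, with parts $A$ and $B$, together with a set $\Pi$ of $3r$ edges, called \emph{ports}, such that:
\begin{itemize}
\item[(C1)] any two ports are at distance at least $g$;
\item[(C2)] $Q-\Pi$ is $d$-immune;
\item[(C3)] for every $P\subseteq\Pi$, the graph $Q-\Pi-V(P)$ has a perfect matching.
\end{itemize}

\begin{lemma}\label{lem:cloud}
There are a constant $\kappa>0$ and a randomized algorithm that, given $N$, runs in time polynomial in $N$ and outputs a $\lfloor\kappa\ln N\rfloor$-cloud on $2N$ vertices with probability $1-o(1)$. In particular, a $g$-cloud exists for every~$g$.
\end{lemma}

We prove this lemma in Section~\ref{sec:immune}.

\subsection{The reduction}

A \emph{triple system} is a set $\mathcal T$ of triples $(v;u,w)$ of elements of a set $U$, where $v\notin\{u,w\}$ and $u=w$ is allowed. A map $x\colon U\to\{0,1\}$ is a \emph{solution} if $x_v\in\{x_u,x_w\}$ for every triple. Constant maps are always solutions.

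\begin{lemma}\label{lem:triples}
From a \textup{\textsc{3-cnf}} formula $\phi$ with $n$ variables and $m$ clauses one can compute, in polynomial time, a triple system on $O(n+m)$ elements such that every element lies in at most three triples, and a non-constant solution exists if and only if $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
Take as elements the $2n$ literals, two elements $\top$ and $\bot$, and an element $y_C$ for each clause $C$. Take the triples
\begin{itemize}
\item $(\ell;\top,\bot)$, $(\top;\ell,\bar\ell)$ and $(\bot;\ell,\bar\ell)$ for each literal $\ell$;
\item $(y_C;\ell_1,\ell_2)$ and $(\top;y_C,\ell_3)$ for each clause $C=\ell_1\lor\ell_2\lor\ell_3$.
\end{itemize}
A solution with $x_\top=x_\bot$ gives this value to every literal and then to every $y_C$, so it is constant. Thus, after exchanging the two values if necessary, a non-constant solution has $x_\top=1$ and $x_\bot=0$. Opposite literals then get opposite values, and each clause contains a literal of value~$1$. Conversely, a satisfying assignment extends to a solution by $x_\top=1$, $x_\bot=0$ and $x_{y_C}=x_{\ell_1}\lor x_{\ell_2}$.

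Now replace each element $v$ by copies $v^1,\ldots,v^j$, one for each of its occurrences. Add the triples $(v^i;v^{i+1},v^{i+1})$ for $1\le i<j$. They force all copies of $v$ to take the same value, and each copy lies in at most three triples.\qed
\end{proof}

Let $\mathcal T$ be this system on the set $U$, and let $Q$ be a $g$-cloud with $g\ge3$. We build a graph $G$ from disjoint copies $Q_v$ of $Q$, one for each $v\in U$. For each triple $\tau=(v;u,w)$ we do the following.
\begin{itemize}
\item Reserve $r$ ports for $\tau$: $r-d-1$ in $Q_v$, $d$ in $Q_u$, and one more in~$Q_w$.
\item Delete these ports.
\item Add a vertex $t_\tau$ adjacent to their $r$ ends in the parts $B$, and a vertex $t'_\tau$ adjacent to their $r$ ends in the parts~$A$.
\end{itemize}
Each cloud has $3r$ ports and serves at most three triples, so no port needs to be reserved twice.

\begin{lemma}\label{lem:girth}
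$G$ is an $r$-regular bipartite graph of girth at least $g$.
\end{lemma}
\begin{proof}
Each end of a deleted port loses one edge and gains one, so $G$ is $r$-regular. Putting each $t_\tau$ with the parts $A$ and each $t'_\tau$ with the parts $B$ gives a bipartition.

A cycle inside one cloud has length at least $g$. Any other cycle enters some cloud at an end of a deleted port and leaves it at a different such end. If the two ends belong to different ports, the path between them has length at least $g$ by (C1). If they belong to the same port, the path has length at least $g-1$, because it forms a cycle of $Q$ with that port. In both cases the cycle has length at least~$g$.\qed
\end{proof}

\begin{lemma}\label{lem:cuts}
A coloring of $G$ has no bad vertex if and only if there is a solution $x$ of $\mathcal T$ such that each $Q_v$ has color $x_v$, and $t_\tau$ and $t'_\tau$ have color $x_v$ for each $\tau=(v;u,w)$.
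\end{lemma}
\begin{proof}
Suppose that no vertex is bad. By (C2), each $Q_v$ has a single color $x_v$. Let $\tau=(v;u,w)$. The vertices $t_\tau$ and $t'_\tau$ each have $r-d-1\ge d+1$ neighbors in $Q_v$, so they have color $x_v$. If both $x_u$ and $x_w$ differed from $x_v$, these vertices would meet $d+1$ crossing edges. Hence $x$ is a solution.

Conversely, color $G$ according to a solution $x$. Then $t_\tau$ and $t'_\tau$ each meet $0$, $1$ or $d$ crossing edges. A vertex of a cloud has at most one neighbor outside its cloud. So no vertex is bad.\qed
\end{proof}

\begin{lemma}\label{lem:extend}
If $d=1$, then every matching cut of $G$ is contained in a perfect matching.
\end{lemma}
\begin{proof}
Let $x$ be the solution corresponding to the cut, and let $\tau=(v;u,w)$. Since $d=1$, at most one port reserved for $\tau$ lies in a cloud whose color differs from $x_v$. Select this port if it exists, and any port reserved for $\tau$ otherwise. Match $t_\tau$ and $t'_\tau$ to the two ends of the selected port.

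Doing this for all triples gives a matching that contains every crossing edge. In each cloud it covers exactly the ends of a set $P$ of ports. By (C3), it extends to a perfect matching of~$G$.\qed
\end{proof}

We can now prove Theorem~\ref{thm:promise}. The problems are clearly in $\NP$. By Lemmas~\ref{lem:triples} and~\ref{lem:cuts}, $G$ has a $d$-cut if and only if $\phi$ is satisfiable. For $d=1$, Lemma~\ref{lem:extend} shows that $G$ keeps the promise.

For (i), use one fixed $g$-cloud. The reduction is then deterministic, and $G$ has $O(n+m)$ vertices, which also gives the ETH bound.

For (ii), we may assume that $U$ is large. Obtain $Q$ from the algorithm of Lemma~\ref{lem:cloud} with $N=|U|$. With probability $1-o(1)$, the graph $Q$ is a cloud and the reduction is correct. In this case $G$ has $O(N^2)$ vertices and, by Lemma~\ref{lem:girth}, girth at least $\lfloor\kappa\ln N\rfloor\ge(\kappa/3)\ln|V(G)|$. A polynomial-time algorithm for these graphs would therefore put \textsc{3sat} in $\BPP$.\qed

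\section{Immune graphs: Proof of Theorem~\ref{thm:random} and Lemma~\ref{lem:cloud}}\label{sec:immune}

We first prove an inequality about the local statistics of a $d$-cut. It excludes large cuts in a random regular graph, even if a few bad vertices are allowed. Small cuts are excluded by local sparsity. Together, these two facts allow us to delete edges that are far apart.

\subsection{An entropy inequality}

A \emph{star} is a tuple $(x;y_1,\ldots,y_k)\in\{0,1\}^{k+1}$, and $x$ is its \emph{center}. It records the colors of a vertex and of its $k$ neighbors. A star is \emph{good} if at most $d$ of the $y_i$ differ from $x$.

A \emph{profile} is a pair $(\mu_A,\mu_B)$ of distributions on stars that is compatible in the following sense. For a uniformly random index $i$, the law of $(x,y_i)$ under $\mu_A$ equals the law of $(y_i,x)$ under $\mu_B$. We call this common law $p=(p_{xy})$, and we put
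\[
\Psi=H(\mu_A)+H(\mu_B)-kH(p).
\]
A profile is \emph{good} if $\mu_A$ and $\mu_B$ are supported on good stars. It is \emph{trivial} if $p_{00}=1$ or $p_{11}=1$.

\begin{lemma}\label{lem:entropy}
The integer $r_0$ can be chosen so that, for every basic pair $(d,k)$, every good non-trivial profile satisfies $\Psi<0$.
\end{lemma}
\begin{proof}
First note that $p_{00},p_{11}>0$. Indeed, a good star with center $1$ has some $y_i=1$. So if $p_{11}=0$, all stars in both supports have center $0$, and the profile is trivial. The same argument applies to $p_{00}$.

\medskip\noindent
\emph{The pairs $(1,4)$ and $(2,6)$.}
For a real parameter $\omega$, define
\[
\lambda_A(x,y)=e^{\omega(x-y)}\sqrt{p_{xy}},\qquad
\lambda_B(y,x)=e^{\omega(y-x)}\sqrt{p_{xy}}.
\]
Give the good star $(x;y_1,\ldots,y_k)$ the weights $W_A=\prod_i\lambda_A(x,y_i)$ and $W_B=\prod_i\lambda_B(x,y_i)$. Let $Z_A$ and $Z_B$ be the sums of these weights over all good stars. Since $\lambda_A(x,y)\lambda_B(y,x)=p_{xy}$, we have
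\[
\E_{\mu_A}\ln W_A+\E_{\mu_B}\ln W_B=-kH(p).
\]
Hence \eqref{eq:gibbs} gives $\Psi\le\ln(Z_AZ_B)$. It is therefore enough to choose $\omega$ with $(Z_A+Z_B)/2<1$. We have
\[
Z_A=\sum_{j=0}^d\binom kj\Big(p_{00}^{(k-j)/2}p_{01}^{j/2}e^{-j\omega}+p_{11}^{(k-j)/2}p_{10}^{j/2}e^{j\omega}\Big),
\]
and $Z_B$ is obtained by exchanging $p_{01}$ and $p_{10}$. Write
\[
p_{00}=me^t,\qquad p_{11}=me^{-t},\qquad \frac{p_{01}+p_{10}}2=mz^2,\qquad C=\cosh t,
\]
with $m>0$ and $z\ge0$. Then $2m(C+z^2)=1$. The function $s\mapsto s^{j/2}$ is concave for $j\le2$, so
\[
\frac{Z_A+Z_B}2\le Z:=2m^{k/2}\sum_{j=0}^d\binom kj z^j\cosh\Big(\frac{(k-j)t}2-j\omega\Big).
\]

For $(d,k)=(1,4)$, take $\omega=3t/2$. Then
\[
Z=\frac{2C^2-1+4z}{2(C+z^2)^2}.
\]
The denominator exceeds the numerator by
\[
1-4z+4Cz^2+2z^4\ge(1-2z)^2+2z^4>0.
\]

For $(d,k)=(2,6)$, take $\omega=t$. Then
\[
Z=\frac{4C^3-3C+6z\cosh(3t/2)+15z^2}{4(C+z^2)^3}.
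\]
The denominator minus the numerator equals $f(z)+R$, where
\begin{align*}
f(z)&=4z^6+12z^4-3z^2-6z+3,\\
R&=(C-1)\big(3+12(C+1)z^2+12z^4\big)-6z\big(\cosh(3t/2)-1\big).
\end{align*}
Put $b=\cosh(t/2)\ge1$. Then $C-1=2(b^2-1)$, $C+1=2b^2$ and $\cosh(3t/2)-1=(b-1)(2b+1)^2$. Using $3+24b^2z^2\ge12\sqrt2\,bz$, we get
\[
R\ge6z(b-1)\big(4\sqrt2\,b(b+1)-(2b+1)^2\big)\ge0,
\]
because $(2b+1)^2\le5b(b+1)$. To bound $f$, use the tangent inequalities $z^4\ge2sz^2-s^2$ and $z^6\ge3s^2z^2-2s^3$ with $s=0.305$. They give
\begin{align*}
f(z)&\ge(12s^2+24s-3)z^2-6z+3-12s^2-8s^3\\
&\ge5.436z^2-6z+1.656.
\end{align*}
This quadratic is positive, since $5.436\cdot1.656=9.002016>9$. Hence $Z<1$ for both pairs.

\medskip\noindent
\emph{Large $k$.}
Suppose that no $r_0$ works. Then there is a sequence of good non-trivial profiles with $\Psi\ge0$, with $k\to\infty$ and with $k-2d\ge\eta\sqrt k$.

Let $(X,Y)$ have law $p$. A \emph{class} $c$ is one of $A0,A1,B0,B1$, and consists of a side and a color of the center. Let $m_c$ be the probability of this center on this side. Let $\nu_c$ be the conditional law of the $0$--$1$ vector that marks the coordinates $y_i$ differing from the center. Let $kq_c$ be the expected number of marked coordinates. For example, $m_{A1}=\Pr(X=1)$ and $q_{A1}=\Pr(Y=0\mid X=1)$. As the profile is good, $q_c\le1/2$.

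Let $\pi_c$ be the law of $k$ independent Bernoulli variables with mean $q_c$. Then $H(\nu_c)=kH(q_c)-D(\nu_c\|\pi_c)$, and the chain rule gives
\begin{equation}\label{eq:psi}
\Psi=H(X)+H(Y)-kI(X;Y)-\sum_cm_cD(\nu_c\|\pi_c).
\end{equation}

We claim that $m_c>1/32$ for all $c$ once $k\ge25$. Otherwise we may assume, by symmetry, that $\alpha=\Pr(X=1)\le1/32$. Since $\Pr(X=1\mid Y=1)\ge1/2$, we have $\Pr(Y=1)\le2\alpha$. Hence $H(X)+H(Y)\le3\alpha\ln(e/\alpha)$. Since also $\Pr(Y=1\mid X=1)\ge1/2$, the event $X=1$ alone contributes enough to the mutual information to give
\[
I(X;Y)\ge\alpha\Big(\frac12\ln\frac1{2\alpha}-\ln2\Big)=\frac\alpha2\ln\frac1{8\alpha}.
\]
But $\frac{25}2\ln\frac1{8\alpha}>3\ln\frac e\alpha$ for $\alpha\le1/32$. So \eqref{eq:psi} yields $\Psi<0$, a contradiction. This proves the claim.

Put $e_c=(1-2q_c)\sqrt k\ge0$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
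kI(X;Y)\ge2m_{A0}m_{A1}\Big(\frac{e_{A0}+e_{A1}}2\Big)^2,
\end{equation}
and the same holds for the side $B$. Since $\Psi\ge0$, equation \eqref{eq:psi} gives $kI(X;Y)\le2\ln2$. So all $e_c$ are bounded. Pass to a subsequence on which each $e_c$ tends to a limit $\bar e_c$, and let $2a$ be the mean of the four limits.

Now $q_c\to1/2$ for each $c$. This implies $m_c\to1/2$; for example, $m_{B1}=m_{A1}(1-q_{A1})+m_{A0}q_{A0}$. Averaging \eqref{eq:pinsker} over the two sides and using convexity, we obtain
\[
\liminf kI(X;Y)\ge2a^2.
\]

It remains to bound the last term of \eqref{eq:psi}. Let $\xi=(k-2J)/\sqrt k$, where $J$ is the number of marked coordinates. Under $\nu_c$ we have $\xi\ge\eta$ and $\E\,\xi=e_c$. Apply \eqref{eq:gibbs} to $\nu_c$ with $W=\pi_c\,e^{-a(\xi-e_c)}\mathbf 1_{\xi\ge\eta}$. This gives
\[
-D(\nu_c\|\pi_c)\le\ln\E_{\pi_c}\big[e^{-a(\xi-e_c)}\mathbf 1_{\xi\ge\eta}\big].
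\]
Under $\pi_c$, the variable $\xi-e_c$ converges in law to a standard normal variable. The integrand is uniformly bounded because $a\ge0$. Hence the right-hand side tends to $a^2/2+\ln\Phi(\bar e_c-a-\eta)$. Since $\ln\Phi$ is concave, \eqref{eq:psi} now yields
\[
\limsup\Psi\le2\ln2-2a^2+a^2+2\ln\Phi(a-\eta)\le2\varphi(\eta)<0.
\]
This contradiction completes the proof.\qed
\end{proof}

\subsection{Random regular multigraphs}

Let $(d,r)$ be admissible, and let $(d,k)$ be basic with $k\le r$. Take two sets $A$ and $B$ of $N$ vertices each. Give every vertex $k$ half-edges of a first kind and $r-k$ half-edges of a second kind. For each kind independently, match the half-edges at $A$ to those at $B$ uniformly at random.

The result is an $r$-regular bipartite multigraph $K$. The edges of the first kind form a $k$-regular submultigraph $K_0$. As long as at most $N/2$ edges have been exposed, two given unexposed half-edges are matched with conditional probability at most $2/N$.

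\begin{lemma}\label{lem:random}
There are constants $\delta,\gamma,\kappa\in(0,1)$ such that, with $g=\lfloor\kappa\ln N\rfloor$, the following hold with probability $1-o(1)$.
\begin{itemize}
\item[\em (P1)] Every non-empty set $S$ of at most $\delta N$ vertices spans fewer than $5|S|/4$ edges.
\item[\em (P2)] Every coloring that uses each color at least $\delta N$ times has more than $\gamma N$ bad vertices.
\item[\em (P3)] There are at most $N^{1/3}$ cycles of length less than $g$, and any two of them are at distance at least~$g$.
\end{itemize}
\end{lemma}
\begin{proof}
(P1): There are at most $(2eN/s)^s$ sets $S$ of size $s$. For each, there are at most $2^{rs}$ ways to choose $\lceil5s/4\rceil$ half-edges at $S\cap A$. If $\delta$ is small, each chosen half-edge is matched into $S$ with conditional probability at most $2rs/N\le1$. So the probability that (P1) fails for some set of size $s$ is at most $\big(L(s/N)^{1/4}\big)^s$, where $L$ depends only on $r$.

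Choose $\delta$ with $L\delta^{1/4}\le1/2$. Each of these terms is then at most $2^{-s}$ and tends to $0$ for fixed $s$. Hence their sum over $s\le\delta N$ tends to~$0$.

(P2): A vertex that is bad in $K_0$ is bad in $K$, so it suffices to consider $K_0$. Consider the profiles in which, for each color $x$, the probabilities of the center $x$ under $\mu_A$ and $\mu_B$ add up to at least $\delta$. They form a compact set of non-trivial profiles, and $\Psi$ is continuous on it. By Lemma~\ref{lem:entropy} and compactness, there is a $\gamma>0$ with the following property: $\Psi\le-\gamma$ for each of these profiles in which the stars that are not good have total $(\mu_A+\mu_B)$-mass at most~$\gamma$.

A coloring of $K_0$ assigns a star to each vertex, namely its own color and the colors at the far ends of its $k$ half-edges. The empirical distributions of these stars on $A$ and on $B$ form a profile. Only polynomially many profiles arise in this way. Fix one of them.

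At most $e^{N(H(\mu_A)+H(\mu_B))}$ assignments of stars to vertices have this profile. Such an assignment comes from a coloring of $K_0$ only if every half-edge is matched to one that prescribes the same colors for the two ends. This has probability
\[
\frac{\prod_{x,y}(kNp_{xy})!}{(kN)!}\le(kN+1)^4e^{-kNH(p)}.
\]
So the expected number of colorings with this profile is at most $(kN+1)^4e^{N\Psi}$. Every coloring that violates (P2) has $\Psi\le-\gamma$. The expected number of such colorings is therefore at most $N^{O(1)}e^{-\gamma N}$.

(P3): Choose $\kappa$ so that $(4r^2)^{3g}\le N^{1/2}$. The expected number of cycles of length $\ell$ is at most $(2N)^\ell r^{2\ell}(2/N)^\ell=(4r^2)^\ell$. The sum over $\ell<g$ is $o(N^{1/3})$, and Markov's inequality gives the first statement.

Suppose that two cycles of length less than $g$ are at distance less than $g$. Then $K$ contains a subgraph consisting of a path on $\ell\le3g$ vertices and two further edges between vertices of this path. The expected number of such subgraphs is at most
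\[
\sum_{\ell\le3g}(2N)^\ell\,\ell^4\,r^{2\ell+2}(2/N)^{\ell+1}=O(g^5N^{-1/2})=o(1).\qquad\qed
\]
\end{proof}

We can now prove Theorem~\ref{thm:random}. Here $r=k$. By (P2), the smaller side $X$ of a $d$-cut of $K$ has fewer than $\delta N$ vertices. Each vertex of $X$ meets at least $r-d\ge3$ edges inside $X$, which contradicts (P1). The probability that $K$ is simple is bounded away from~$0$, and conditioned on this event $K$ is uniformly distributed~\cite{Wormald}. This proves the bipartite statement.

For the other statement, pair the $kn$ half-edges of $n$ vertices uniformly at random. The union bound for (P1) applies in the same way, with $n$ in place of $N$. In (P2), a coloring now has a single distribution $\mu$ of stars. Its edge law is symmetric, so $(\mu,\mu)$ is a profile. A given assignment of stars is consistent with the pairing with probability
\[
\frac{(knp_{00}-1)!!\,(knp_{11}-1)!!\,(knp_{01})!}{(kn-1)!!}=e^{-knH(p)/2+O(\log n)}.
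\]
Hence the expected number of colorings with a given profile is at most $n^{O(1)}e^{n\Psi/2}$, and (P2) follows as before. The argument of the previous paragraph completes the proof.\qed

\subsection{From random multigraphs to clouds}

\begin{lemma}\label{lem:delete}
Suppose that $K$ satisfies {\em (P1)} and {\em (P2)}. Let $F$ be a set of at most $\gamma N/(4r)$ edges, pairwise at distance at least~$3$, such that $K-F$ is simple. Then
\begin{itemize}
\item[\em (i)] $K-F$ is $d$-immune;
\item[\em (ii)] for every $P\subseteq F$, the graph $K-F-V(P)$ has a perfect matching.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Suppose that $K-F$ has a $d$-cut, and let $X$ be its smaller side. When this coloring is viewed in $K$, only the vertices of $V(F)$ can be bad. So (P2) gives $|X|<\delta N$.

Let $E=X\cap V(F)$. In $K-F$, each vertex of $X\setminus E$ has at least three neighbors in $X$, and each vertex of $E$ has at least two. The edges of $F$ are at distance at least~$3$ from each other and $K$ is bipartite. Hence no vertex has two neighbors in $V(F)$. It follows that every vertex of $E$ has a neighbor in $X\setminus E$, and that these neighbors are distinct. Thus $|E|\le|X|/2$, and $X$ spans at least $(3|X|-|E|)/2\ge5|X|/4$ edges. This contradicts (P1).

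(ii): Let $K'=K-F-V(P)$. Its parts $A'$ and $B'$ have the same size. By the distance condition and the simplicity of $K-F$, each vertex of $K'$ has lost at most one of its $r$ edges. So $K'$ has minimum degree at least~$3$.

Suppose that $K'$ has no perfect matching. By Hall's theorem, some $S\subseteq A'$ has a neighborhood $T$ in $K'$ with $|T|<|S|$. The set $B'\setminus T$ also violates Hall's condition, and its neighborhood is disjoint from $S$. Exchanging the two parts if necessary, we may therefore assume that $X=S\cup T$ has at most $N$ vertices.

The set $X$ spans at least $3|S|>3|X|/2$ edges, so $|X|>\delta N$ by (P1). Every edge of $K$ from $S$ to the outside of $X$ lies in $F\setminus P$ or ends in $V(P)\cap B$. There are at most $r|F|$ such edges. Since $K$ is regular and $|T|<|S|$, even fewer edges go from $T$ to the outside of $X$. So the coloring with color classes $X$ and $V(K)\setminus X$ has at most $2r|F|$ crossing edges, and hence at most $4r|F|\le\gamma N$ bad vertices. This contradicts (P2).\qed
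\end{proof}

It remains to prove Lemma~\ref{lem:cloud}. Let $N$ be large and sample $K$. Assume that (P1)--(P3) hold, and call a cycle \emph{short} if its length is less than $g=\lfloor\kappa\ln N\rfloor$.

Choose one edge from each short cycle. Then greedily choose $3r+2$ further edges, at distance at least $g$ from each other and from all short cycles. This is possible because each short cycle or chosen edge rules out at most $gr^{g+1}\le N^{1/3}$ edges.

Let $F$ be the set of all chosen edges. Let $\Pi$ consist of $3r$ of the greedily chosen ones, and write
\[
F\setminus\Pi=\{a_1b_1,\ldots,a_\ell b_\ell\},\qquad a_i\in A,\quad b_i\in B.
\]
Then $\ell\ge2$, and two of these edges lie on no short cycle. Obtain $Q$ from $K$ by replacing the edges $a_ib_i$ with the \emph{new} edges $a_ib_{i+1}$, where indices are taken modulo $\ell$. The multigraph $Q$ is $r$-regular and bipartite. All these steps take polynomial time.

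Suppose that $Q$ has a short cycle $Z$. Every short cycle of $K$ has lost an edge, so $Z$ uses a new edge. The new edges form a matching, and they cut $Z$ into paths of $K$ between vertices of $V(F\setminus\Pi)$. Distinct edges of $F$ are at distance at least $g$ in $K$, so each of these paths joins $a_i$ to $b_i$ for some $i$. Following $Z$ around, we see that it contains such a path for every $i$. But then every edge $a_ib_i$ lies on a short cycle of $K$, a contradiction. Thus $Q$ is simple and has girth at least~$g$.

A path of $Q$ between two ports either lies in $K$, or starts with a path of $K$ from a port to $V(F\setminus\Pi)$. This gives (C1). Finally, $F$ satisfies the hypotheses of Lemma~\ref{lem:delete}, and $K-F$ is a spanning subgraph of $Q-\Pi$. This gives (C2) and (C3). Hence $Q$ is a $g$-cloud, and Lemma~\ref{lem:cloud} is proved.\qed

\section{Conclusions}\label{sec:con}

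For every girth, \textsc{matching cut} becomes $\NP$-complete exactly at degree~$4$, and for every girth at least~$5$, \CUT{2} does so exactly at degree~$6$. Hardness holds even for regular bipartite graphs. For general $d$, the threshold for large girth is $2d+O(\sqrt d)$.

Three questions are left open. First, we have not determined the exact threshold for $d\ge3$. The smallest open case is \CUT{3} in $8$-regular graphs of large girth. Random $8$-regular graphs are predicted to have $3$-cuts~\cite{BAKZ}, so a hardness proof would need gadgets of a different kind. Second, our result for \textsc{disconnected perfect matching} does not cover cubic graphs, a case posed in~\cite{BP}. Third, our reduction for logarithmic girth is randomized. A deterministic polynomial-time construction of $4$-regular clouds of logarithmic girth would remove the randomness.

\end{document}
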